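\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ed}{\stackrel{(d)}{=}}
\def\QED{\hfill$\blacksquare$\vskip12pt}

\begin{document}

\title{A short proof of the integral tests for the lower envelope\\
of positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Abstract}: {\footnotesize We give a short proof of the integral
tests of Chaumont and Pardo \cite{cp} for the lower envelope of a positive
self-similar Markov process. A single argument covers both $0$ and $+\infty$.
It combines a sojourn time estimate, read off from the entrance law, with a
last exit inequality, and it involves no time reversal. The divergent parts
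of the tests are obtained under weaker hypotheses.}\\

\noindent{\it A.M.S. Classification}: {\footnotesize 60 G 18, 60 G 51, 60 F 15.}

\section{Introduction}

Let $X^{(x)}$ be a positive self-similar Markov process (pssMp) issued from
$x>0$. Raising it to a power brings its index to $1$, so we assume throughout
that
\begin{equation}\label{scale}
(kX^{(x)}_{t/k},\,t\ge0)\ed(X^{(kx)}_t,\,t\ge0),\qquad k>0.
\end{equation}
By Lamperti's representation \cite{la}, there is a L\'evy process $\xi$ such
that
\begin{equation}\label{lamp}
X^{(x)}_t=xe^{\xi_s}\qquad\mbox{when}\qquad t=x\int_0^se^{\xi_u}\,du.
\end{equation}
We work in the setting of \cite{cp}: $\xi$ is not killed, and
\[
(H)\qquad\mbox{$\xi$ is non lattice},\qquad\e|\xi_1|<\infty,\qquad
m=\e(\xi_1)>0.
\]
The process can then be started from $0$. More precisely, there is a c\`adl\`ag
process $X^{(0)}$, issued from $0$ and positive at all positive times, which
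satisfies (\ref{scale}) and extends the family $(X^{(x)})$ to a Feller process
on $[0,\infty)$; see Caballero and Chaumont \cite[Theorems 1 and 2]{cc}. Its
entrance law was found by Bertoin and Caballero \cite{bc} and Bertoin and Yor
\cite{by}: for $t>0$ and measurable $\varphi\ge0$,
\begin{equation}\label{entlaw}
\e\big(\varphi(X^{(0)}_t)\big)=\frac1m\,\e\big(I^{-1}\varphi(t/I)\big),
\qquad\mbox{where}\quad I=\int_0^\infty e^{-\xi_s}\,ds.
\end{equation}
These are the only results on pssMp's that we shall use.

The study of the lower envelope goes back to the tests of Dvoretzky and
Erd\H{o}s \cite{de} and Motoo \cite{mo} for transient Bessel processes. Xiao
\cite{xi} treated self-similar Markov processes whose transition function obeys
suitable bounds, and Rivero \cite{ri} proved a law of the iterated logarithm
in the increasing case. The general result under $(H)$ is due to Chaumont and
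Pardo \cite[Theorems 1 and 2]{cp}. For $q>0$, put
\[
T_q=\inf\{s:\xi_s\ge q\},\quad I_q=\int_0^{T_q}e^{-\xi_s}\,ds,\quad
F(v)=\p(I>v),\quad F_q(v)=\p(I_q>v).
\]
They showed that for increasing $f$, the lower limit of $X^{(0)}_t/f(t)$, at
$0$ or at $+\infty$, is at least $1$ if $\int F(t/f(t))\,dt/t$ converges there,
and at most $1$ if $\int F_q(t/f(t))\,dt/t$ diverges there for all $q$. The
function $F$ may replace $F_q$ when $f(t)/t$ is monotone and
\begin{equation}\label{decay}
\limsup_{v\to+\infty}F(\gamma v)/F(v)<1\quad\mbox{for some $\gamma>1$.}
\end{equation}
At $+\infty$ the same holds from every starting point.

The proof in \cite{cp} reverses $X^{(0)}$ at a last passage time by Nagasawa's
theorem, cuts the reversed path at successive levels, identifies the law of the
position before the last passage through a limit theorem for overshoots, and
applies the Kochen--Stone lemma. At $+\infty$ it also needs a moment estimate
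derived from Doney's stochastic bounds. Pardo \cite{pa} later used the same
decomposition for the future infimum. We know of no proof that avoids it.

The proof below needs none of these steps. It is based on the function
\[
G(v)=\p\Big(\sup_{1\le t<e}t/X^{(0)}_t>v\Big).
\]
Formula (\ref{entlaw}) gives the mean sojourn times of $t/X^{(0)}_t$ for the
clock $dt/X^{(0)}_t$, and this is enough to compare $G$ with $F$ and $F_q$.
On the other hand, $G$ always provides an integral test. The reason is that
if the process eventually stays above a curve, then any visit below the curve
has a fixed chance of being the last one, up to a bounded factor in time.
As by-products, one value of $q$ suffices in the divergent part, and the
monotonicity of $f(t)/t$ can be dropped.

Several of the devices are classical. Estimating hitting probabilities through
sojourn times is the method of Khoshnevisan \cite{kh} and Xiao \cite{xi}. The
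link between $I$ and the stationary process attached to $X^{(0)}$ is discussed
by Bertoin \cite{be}. The last exit argument is modelled on the recurrence
criterion of Chung and Fuchs \cite{cf}, and related decompositions serve for
integral tests in Watanabe \cite{wa} and Pardo \cite{pa}. For zero--one laws
akin to Lemma \ref{zeroone}, see Kesten \cite{ke} and Takashima \cite{ta}.

Section 2 compares $G$ with $F$ and $F_q$. The tests are stated and proved in
Section 3. Section 4, which is not needed for their proof, recovers the two
applications given in \cite{cp}.

\section{Sojourn times and small values of $X^{(0)}$}

From now on we write $X$ for $X^{(0)}$ and $({\cal F}_t)$ for its completed
natural filtration. Let $\sigma>0$ be a stopping time. By the strong Markov
property and (\ref{lamp}), on $\{\sigma<\infty\}$ there is a copy $\xi'$ of
$\xi$, independent of ${\cal F}_\sigma$, such that
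\begin{equation}\label{clock}
X_t=X_\sigma e^{\xi'_s}\quad\mbox{when}\quad
t=\sigma+X_\sigma\int_0^se^{\xi'_u}\,du,\qquad\mbox{and}\quad ds=dt/X_t.
\end{equation}
Moreover, (\ref{entlaw}) gives
$\e(X_t^{-1}\ind_{\{t/X_t\in B\}})=\p(I\in B)/(mt)$ for every Borel set $B$.
Hence, for $b>1$,
\begin{equation}\label{soj}
\e\int_1^b\ind_{\{t/X_t\in B\}}\,\frac{dt}{X_t}=\frac{\log b}{m}\,\p(I\in B).
\end{equation}

\begin{proposition}\label{comp}
Let $r>1$ and $q>0$. There is a finite constant $C$ such that for all $v>0$,
\[
(a)\quad G(v)\le CF(v/r),\qquad\qquad(b)\quad F_q(v)\le CG(v),
\]
and, if $(\ref{decay})$ holds, $\;(c)\;\;F(v)\le CG(v)$.
\end{proposition}
{\it Proof}: Fix $v_0>0$ with $F_q(v_0)>0$. It suffices to treat $v\ge v_0$.
Indeed, the right-hand sides are then positive at $v_0$, and they are
non-increasing, while the left-hand sides are at most $1$. Put
\[
\sigma=\inf\{t\ge1:t/X_t>v\}.
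\]
Then $G(v)=\p(\sigma<e)$, and $X_\sigma\le\sigma/v$ on $\{\sigma<e\}$ by right
continuity.

To prove $(a)$, let $\rho=1\wedge\inf\{s:\xi'_s\ge\log r\}$, so that
$\e(\rho)>0$. If $\sigma<e$ and $s<\rho$, the time $t$ attached to $s$ by
(\ref{clock}) satisfies
\[
X_t<rX_\sigma\le rt/v\qquad\mbox{and}\qquad
1\le t\le\sigma+rX_\sigma\le b:=e(1+r/v_0).
\]
So (\ref{soj}) with $B=(v/r,\infty)$ gives
$G(v)\,\e(\rho)\le m^{-1}(\log b)\,F(v/r)$.

Next, $\xi$ is transient, so
$U=\e\int_0^\infty\ind_{\{|\xi_s|\le1\}}\,ds$ is finite. By the strong Markov
property, $\xi$ spends a mean time at most $U$ in any interval of length $1$.
Let $z\ge0$. If $1\le t<e$ and $v<t/X_t\le ve^z$, then $\sigma\le t$ and
$\log(vX_t)\in[-z,1]$. This interval is covered by at most $z+2$ intervals of
length $1$. Applying (\ref{soj}) with $b=e$ and $B=(v,ve^z]$, and then
(\ref{clock}), we get
\begin{equation}\label{band}
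F(v)-F(ve^z)\le mU(z+2)\,G(v).
\end{equation}

Under (\ref{decay}), after enlarging $\gamma$ if necessary, there is
$\kappa<1$ such that $F(\gamma v)\le\kappa F(v)$ for all $v\ge v_0$. Thus $(c)$
is (\ref{band}) with $z=\log\gamma$.

For $(b)$ we use (\ref{band}) with a random $z$. Choose $h\ge q$ with
$F(v_0e^h)\le1/2$. Let $N$ be the first integer $n$ such that $\xi_n\ge h$, and
put $Z=\xi_N$. The random walk $(\xi_n)$ has mean $m>0$, so $\e(N)<\infty$, and
$\e(Z)=m\e(N)<\infty$ by Wald's identity. Since $T_q\le N$, we have
\[
I\ge I_q+e^{-Z}I',\qquad\mbox{where}\quad
I'=\int_0^\infty e^{-(\xi_{N+s}-\xi_N)}\,ds
\]
is a copy of $I$ independent of $(I_q,Z)$. The events $\{I'>ve^Z\}$ and
$\{I_q>v,\,I'\le ve^h\}$ are disjoint, and both imply $I>v$. Therefore
\[
\tfrac12F_q(v)\le F(v)-\e\big(F(ve^Z)\big)\le mU\big(\e(Z)+2\big)\,G(v),
\]
which is $(b)$.\QED

\section{The lower envelope}

In this section $f:(0,\infty)\to[0,\infty)$ is non-decreasing, and $w$ stands
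for either $0$ or $+\infty$. We write $\int_w$ for an integral over a
neighbourhood of $w$. A positive number divided by $0$ is $+\infty$, where $F$,
$F_q$ and $G$ vanish.

We pass from $X$ to $X^{(x)}$ by rescaling. For $a,x>0$, the Markov property at
time $a$ and (\ref{scale}) show that
\begin{equation}\label{couple}
Y_t=cX_{a+t/c},\quad t\ge0,\qquad\mbox{with }c=x/X_a,
\end{equation}
has the law of $X^{(x)}$. Both of the following lemmas rely on this remark.

\begin{lemma}\label{zeroone}
There is a constant $\ell=\ell_w(f)\in[0,\infty]$ such that for each $c>0$,
\[
L(c):=\liminf_{t\to w}\frac{X_t}{f(ct)}=\frac\ell c\qquad\mbox{a.s.}
\]
If $w=+\infty$, then also $\liminf_{t\to+\infty}X^{(x)}_t/f(t)=\ell$ a.s., for
every $x>0$.
\end{lemma}
{\it Proof}: By scaling, $(L(cd))_{d>0}\ed(L(d)/c)_{d>0}$. For $w=0$ the result
thus follows from Blumenthal's zero--one law.

Let $w=+\infty$. For a path $y$, put
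$\Lambda(y)=\lim_{c\downarrow1}\liminf_{t\to+\infty}y_t/f(ct)$. As $f$ is
monotone, $\Lambda$ is invariant under time shifts of $y$. By (\ref{lamp}),
permuting finitely many of the i.i.d.\ pieces
$(\xi_{n+s}-\xi_n)_{0\le s\le1}$ only shifts in time the remote part of
$X^{(x)}$. By the Hewitt--Savage zero--one law, $\Lambda(X^{(x)})$ is a.s.\ a
constant $k(x)$ for each $x>0$. The Markov property now gives
$\Lambda(X)=k(X_t)$ a.s., for every $t>0$. So $L(1+)=\Lambda(X)$ is
${\cal F}_{0+}$-measurable, hence a.s.\ equal to a constant $\ell$. By scaling,
$L(c+)=\ell/c$ a.s.\ for all rational $c>0$. Since $L$ is non-increasing,
a.s.\ $L(c)=\ell/c$ for all $c>0$ simultaneously.

Finally, take $a=1$ in (\ref{couple}). Then
$\liminf Y_t/f(t)=c\liminf X_t/f(c(t-1))$ lies between $cL(c)$ and $cL(c-)$,
which both equal $\ell$.\QED

\begin{lemma}\label{escape}
For each $r>1$ there is $p>0$ with the following property. If $g$ is
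non-decreasing and $\p(X_t\ge g(t)\mbox{ for all }t>0)\ge1-p$, then
\[
\p\big(X^{(x)}_t\ge g(t/r)\mbox{ for all }t>0\big)\ge p\qquad
\mbox{for every }x>0.
\]
\end{lemma}
{\it Proof}: Choose $y>0$ such that $2p:=\p(y/r\le X_1\le y)>0$, and take
$a=x/y$ in (\ref{couple}). By scaling, $\p(1\le c\le r)=2p$. So with
probability at least $p$ we have both $1\le c\le r$ and $X\ge g$. In that case
$Y_t\ge g(a+t/c)\ge g(t/r)$ for all $t>0$.\QED

\noindent We first prove a test in terms of $G$, which requires no further
hypothesis.

\begin{theorem}\label{test}
If $\int_wG(t/f(t))\,dt/t$ is finite, then $\ell_w(f)\ge1$. If it is infinite,
then $\ell_w(f)\le1$.
\end{theorem}
{\it Proof}: For $1<r\le e$ and $u>0$, consider the event
\[
E_u=\{t/X_t>u/f(u)\mbox{ for some }t\in[u,ru)\}\in{\cal F}_{ru}.
\]
The law of the process $(t/X_t)$ is invariant under dilations of time, and
$[1,e)$ is covered by $n$ intervals $[r^j,r^{j+1})$ as soon as $r^n\ge e$.
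Hence $\p(E_u)\le G(u/f(u))\le n\p(E_u)$. So, whatever the value of $r$, the
integral in the statement converges if and only if $\int_w\p(E_u)\,du/u$ does.

Suppose that it converges. Then $\int_w\ind_{E_u}\,du/u<\infty$ a.s. If
$X_t<f(t/r)$, then $E_u$ occurs for every $u\in(t/r,t]$, and this interval has
mass $\log r$ for $du/u$. So a.s.\ $X_t\ge f(t/r)$ for all $t$ near $w$. By
Lemma \ref{zeroone} this yields $r\ell\ge1$, and we let $r\downarrow1$.

For the second assertion, we suppose that $\ell>1$ and show that the integral
converges. Choose $r$ with $r^3<\ell$, and let $p$ be given by Lemma
\ref{escape}. By Lemma \ref{zeroone}, a.s.\ $X_t\ge rf(r^2t)$ for all $t$ near
$w$. Without changing $f$ near $w$, we can arrange that
\begin{equation}\label{global}
\p\big(X_t\ge rf(r^2t)\mbox{ for all }t>0\big)\ge1-p.
\end{equation}
If $w=+\infty$, replace $f$ by $f\ind_{[a,\infty)}$ with $a$ large. If $w=0$,
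replace $f$ by $f\wedge f(a)$ with $a$ small; this works because $X_{0+}=0$
forces $f(0+)=0$, while $\inf_{t\ge\delta}X_t>0$ for all $\delta>0$ by
(\ref{clock}).

Now introduce the last exit time
\[
\lambda=\sup\{t>0:X_t<rf(t)\}\qquad(\sup\emptyset=0).
\]
On $E_u$ there is $t\ge u$ with $X_t<rf(u)\le rf(t)$, so $\lambda\ge u$. By
(\ref{global}), Lemma \ref{escape} and the Markov property, conditionally on
${\cal F}_{ru}$ we have with probability at least $p$
\[
X_t\ge rf\big(r(t-ru)\big)\qquad\mbox{for all }t>ru.
\]
This implies $\lambda\le Ku$ with $K=r^2/(r-1)$, because $r(t-ru)\ge t$ for
$t\ge Ku$. Hence $p\,\p(E_u)\le\p(u\le\lambda\le Ku)$, and by Fubini's theorem,
\[
p\int_0^\infty\p(E_u)\,\frac{du}u\le
\e\int_0^\infty\ind_{\{\lambda/K\le u\le\lambda\}}\,\frac{du}u\le\log K.
\]
The integral therefore converges.\QED

\noindent The next statement contains Theorem 1 ($w=0$) and Theorem 2
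($w=+\infty$) of \cite{cp}.

\begin{theorem}\label{main}
Let $f$ be non-decreasing. Take either $w=0$ and $x=0$, or $w=+\infty$ and any
$x\ge0$.
\begin{itemize}
\item[$(i)$] If $\displaystyle\int_wF\Big(\frac t{f(t)}\Big)\frac{dt}t<\infty$,
then for every $\varepsilon>0$,
\[
\p\big(X^{(x)}_t<(1-\varepsilon)f(t)\mbox{ i.o.\ as }t\to w\big)=0.
\]
\item[$(ii)$] If
$\displaystyle\int_wF_q\Big(\frac t{f(t)}\Big)\frac{dt}t=\infty$ for some
$q>0$, then for every $\varepsilon>0$,
\[
\p\big(X^{(x)}_t<(1+\varepsilon)f(t)\mbox{ i.o.\ as }t\to w\big)=1.
\]
\item[$(iii)$] If $(\ref{decay})$ holds and
$\displaystyle\int_wF\Big(\frac t{f(t)}\Big)\frac{dt}t=\infty$, then the
conclusion of $(ii)$ holds.
\end{itemize}
\end{theorem}
{\it Proof}: By Lemma \ref{zeroone}, we must show that $\ell_w(f)\ge1$ in case
$(i)$ and that $\ell_w(f)\le1$ in the other two cases. In case $(i)$,
Proposition \ref{comp} $(a)$ shows that $\int_wG(rt/f(t))\,dt/t<\infty$ for all
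$r>1$. Theorem \ref{test} applied to $f/r$ gives $r\ell_w(f)\ge1$, and we let
$r\downarrow1$. In cases $(ii)$ and $(iii)$, parts $(b)$ and $(c)$ of
Proposition \ref{comp} give $\int_wG(t/f(t))\,dt/t=\infty$, so Theorem
\ref{test} applies directly.\QED

\section{The regular and log regular cases}

We close by deducing Theorems 3 and 4 of \cite{cp}, the former without its
restriction on $f(t)/t$. The pair $(w,x)$ is as in Theorem \ref{main}.

\begin{corollary}
Suppose that $F$ is regularly varying at $+\infty$ with negative index, and let
$f$ be non-decreasing. Then $\p(X^{(x)}_t<f(t)\mbox{ i.o.\ as }t\to w)$ equals
$0$ if $\int_wF(t/f(t))\,dt/t$ converges, and $1$ otherwise.
\end{corollary}
{\it Proof}: Condition (\ref{decay}) holds, and $F(2v)/F(v)$ is bounded away
from $0$ on $(0,\infty)$. So the integrals for $f/2$, $f$ and $2f$ converge or
diverge together. Apply Theorem \ref{main} with $\varepsilon=1/2$, using part
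$(i)$ for $2f$ and part $(iii)$ for $f/2$.\QED

\begin{corollary}
Suppose that $R=-\log F$ is regularly varying at $+\infty$ with index
$\beta>0$, and for $t$ near $w$ put $\psi(t)=t/\inf\{s:1/F(s)>|\log t|\}$. Then
\[
\liminf_{t\to w}X^{(x)}_t/\psi(t)=1\qquad\mbox{a.s.}
\]
\end{corollary}
{\it Proof}: We have $\psi(t)=t/R^{\leftarrow}(\log|\log t|)$, where
$R^{\leftarrow}(y)=\inf\{s:R(s)>y\}$. By \cite[Theorem 1.5.12]{bgt},
$R^{\leftarrow}$ is regularly varying and $R(R^{\leftarrow}(y))\sim y$. The
function $\psi$ is increasing near $0$ and regularly varying with index $1$ at
$+\infty$. In both cases it is equivalent at $w$ to a non-decreasing function
$f$, see \cite[Theorem 1.5.3]{bgt}. For $c>0$,
\[
F\big(ct/f(t)\big)=|\log t|^{-c^\beta+o(1)}\qquad\mbox{as }t\to w,
\]
so $\int_wF(ct/f(t))\,dt/t$ converges if $c>1$ and diverges if $c<1$. Condition
(\ref{decay}) holds because $R(2v)-R(v)\to\infty$. Theorem \ref{main} applied
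to $f/c$ gives $c\ell_w(f)\ge1$ for $c>1$ and $c\ell_w(f)\le1$ for $c<1$. Thus
$\ell_w(f)=1$.\QED

\end{document}
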